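\documentclass[11pt]{amsart}
\usepackage[margin=1.25in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{defn}[thm]{Definition}

\DeclareMathOperator{\var}{Var}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\mE}{\mathbb{E}}
\newcommand{\mP}{\mathbb{P}}

\begin{document}

\title[Minimum entropy via hazard rates]{Minimum entropy of a log-concave variable via hazard rates}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of the theorem of Melbourne, Nayar and Roberto that the exponential distribution has the least Shannon entropy among log-concave distributions on the line with a given variance. The proof uses only the monotonicity of the two hazard rates. It also gives the equality cases and applies to bi-log-concave variables, to which we extend the known bounds on channel capacity and on entropy power.
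\end{abstract}

\maketitle

\section{Introduction}

Let $X$ be a real random variable with density $f$, and let $h(X)=-\int f\log f$ be its differential entropy \cite{Sha48}. Comparison with a Gaussian variable shows that
\begin{equation}\label{eq:gauss}
    h(X)\leq \frac12\log\var(X)+\frac12\log(2\pi e).
\end{equation}
The variance alone gives no lower bound on the entropy, because the mass may sit in two narrow and distant peaks. This cannot happen when $X$ is log-concave, meaning that $f=e^{-V}$ for a convex $V:\R\to(-\infty,\infty]$. For such variables \eqref{eq:gauss} was reversed, up to an additive constant, in \cite{BM11,MK18}. The best constant was found in \cite{MNT21} for symmetric variables, and by Melbourne, Nayar and Roberto \cite{MNR} in general. The purpose of this note is to give a simple proof of their result, which we state together with its equality cases.

\begin{thm}\label{thm:main}
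Every log-concave random variable $X$ satisfies
\[
    h(X)\geq \frac12\log\var(X)+1.
\]
Equality holds if and only if $X$ is an affine image of a variable with density $e^{-x}\mathbf{1}_{[0,\infty)}(x)$.
\end{thm}

\noindent The proof in \cite{MNR} uses rearrangement and localization to reach an inequality in three parameters, which is then verified through the Taylor coefficients of five exponential polynomials. A version in all dimensions was announced in \cite{OAI}; it relies on optimal transport and extensive numerical computation, see the discussion in \cite{KM}.

The lightest earlier route that we know of passes through Gini's mean difference. If $X'$ is an independent copy of $X$, then
\begin{equation}\label{eq:gini}
    \sqrt{\var(X)}\leq \mE|X-X'|\leq e^{h(X)-1}.
\end{equation}
The standard way to get the left inequality is to deduce from Pr\'ekopa's theorem \cite{Pre73} that $X-X'$ is log-concave, and then to apply a sharp moment comparison to $|X-X'|$. See also Mohammed \cite{Moh}, who obtains it from the log-concavity of $F$ and $1-F$, where $F$ is the distribution function of $X$. The right inequality was recorded by Mergen, whose work we know only through the account in \cite[Section 1.1]{KD}. Ky and Dang \cite{KD} prove it, with a stability estimate, by controlling the number and position of the intervals that form the superlevel sets of $u(1-u)/f(F^{-1}(u))$. They combine the two halves of \eqref{eq:gini} in \cite[Corollary 4.4]{KD}, and theirs is the work closest to this note.

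Our proof passes through the same intermediate quantity, and we claim neither half of \eqref{eq:gini} as a new statement. The simplification comes from working with the two reciprocal hazard rates $F/f$ and $(1-F)/f$ in place of $F(1-F)/f$. These are monotone, so their superlevel sets are half-lines. The left half of \eqref{eq:gini} then comes down to $(p+q-1)_+\leq pq$ for $p,q\in[0,1]$, and the right half to a lower bound on one derivative. We need no rearrangement, localization, Pr\'ekopa's theorem, moment comparison or approximation argument, and we never differentiate $f$. The complete proof is in Sections \ref{sec:red} and \ref{sec:proof}. It works in the following class, studied in \cite{DKW17}.

\begin{defn}\label{def:blc}
A random variable $X$ is \emph{bi-log-concave} if it has a density $f$ that is positive and continuous on an open interval $J$ and zero outside $J$, and if on $J$
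\[
    a=\frac{F}{f}\ \text{ is non-decreasing},\qquad b=\frac{1-F}{f}\ \text{ is non-increasing}.
\]
\end{defn}

\begin{thm}\label{thm:blc}
Theorem \ref{thm:main} remains true for bi-log-concave random variables.
\end{thm}

\noindent This class contains the log-concave variables (Lemma \ref{lem:mono}), and also some bimodal ones, such as the variable with density $\frac12e^{|x|}$ on $(-\log2,\log2)$.

\section{Applications}

The two corollaries below were obtained in \cite{MNR} for log-concave variables. By Theorem \ref{thm:blc} the same deductions apply to the larger class.

\subsection{Additive noise channels}
The capacity of the channel with additive noise $N$ and power constraint $P$ is $C_P(N)=\sup\,(h(X+N)-h(N))$, where $X$ runs over inputs independent of $N$ with $\var(X)\leq P$. Bounding $h(X+N)$ by \eqref{eq:gauss} and $h(N)$ by Theorem \ref{thm:blc} gives the following.

\begin{cor}
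If $N$ is bi-log-concave, then
\[
    C_P(N)\leq \frac12\log\left(1+\frac{P}{\var(N)}\right)+\frac12\log\frac{2\pi}{e}.
\]
\end{cor}

\noindent The first term on the right is the capacity for Gaussian noise of the same variance.

\subsection{Reverse EPI}
In terms of the entropy power $\mathcal{N}(X)=e^{2h(X)}/(2\pi e)$, inequality \eqref{eq:gauss} says that $\mathcal N(X)\leq\var(X)$, and Theorem \ref{thm:blc} says that $\var(X)\leq\frac{2\pi}{e}\mathcal N(X)$. Since the variances of uncorrelated variables add, we get a reverse entropy power inequality.

\begin{cor}
If $X$ and $Y$ are bi-log-concave and uncorrelated, then
\[
    \mathcal N(X+Y)\leq\frac{2\pi}{e}\left(\mathcal N(X)+\mathcal N(Y)\right).
\]
\end{cor}

\section{Reductions}\label{sec:red}

In this section we express both the entropy and the variance through the functions $a$ and $b$ of Definition \ref{def:blc}.

\subsection{Hazard rates}
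We begin with a classical fact, see for instance \cite{BB05}.

\begin{lem}\label{lem:mono}
A log-concave random variable is bi-log-concave.
\end{lem}

\begin{proof}
Let $J$ be the interior of the support. The density $f=e^{-V}$ is positive and continuous on $J$, and we may take it to be zero elsewhere. For $x\in J$,
\[
    a(x)=\int_0^\infty e^{V(x)-V(x-t)}\dd t,\qquad b(x)=\int_0^\infty e^{V(x)-V(x+t)}\dd t.
\]
By convexity of $V$, the first integrand is non-decreasing in $x$ and the second is non-increasing.
\end{proof}

From now on $X$ is bi-log-concave. Its variance and entropy are finite. Indeed, by the monotonicity of $a$ and $b$, the density $f=1/(a+b)$ is bounded, and the relations $(\log F)'=1/a$ and $(\log(1-F))'=-1/b$ show that both tails decay at least exponentially. Put
\[
    A=a(X),\qquad B=b(X).
\]
Since $F(X)$ is uniform on $(0,1)$ and $\int_0^1\log u\dd u=-1$, the variables $\log A$ and $\log B$ are integrable and satisfy the well-known identities
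\begin{equation}\label{eq:entropy}
    \mE\log A=\mE\log B=h(X)-1.
\end{equation}

\subsection{Factorizing the variance}
Formula \eqref{eq:hoeffding} below is a case of Hoeffding's covariance identity \cite{Hoe40}.

\begin{prop}\label{prop:var}
We have
\[
    \var(X)=\int_0^\infty\!\!\int_0^\infty \mP(A>s,\,B>t)^2\dd s\dd t
    \leq\int_0^\infty\mP(A>s)^2\dd s\int_0^\infty\mP(B>t)^2\dd t.
\]
\end{prop}

\begin{proof}
Let $(X',A',B')$ be an independent copy of $(X,A,B)$. Then $\var(X)=\mE(X'-X)_+^2$, and $(X'-X)_+^2$ is twice the area of the triangle $\{(x,y):X<x<y<X'\}$. By Tonelli's theorem, with $x,y$ ranging over $J$,
\begin{equation}\label{eq:hoeffding}
    \var(X)=2\iint_{x<y}F(x)(1-F(y))\dd x\dd y=2\iint_{x<y}a(x)b(y)f(x)f(y)\dd x\dd y.
\end{equation}
For $x<y$ we have $a(x)=\min(a(x),a(y))$ and $b(y)=\min(b(x),b(y))$. Hence
\[
    \var(X)=\mE\left[\min(A,A')\min(B,B')\right]
    =\int_0^\infty\!\!\int_0^\infty\mP(A>s,\,B>t,\,A'>s,\,B'>t)\dd s\dd t,
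\]
and independence gives the stated identity.

The sets $\{a>s\}$ and $\{b>t\}$ are a right and a left half-line of $J$, so they are disjoint or cover $J$. With $p=\mP(A>s)$ and $q=\mP(B>t)$ this gives
\begin{equation}\label{eq:pq}
    \mP(A>s,\,B>t)=(p+q-1)_+\leq pq,
\end{equation}
since $pq-(p+q-1)=(1-p)(1-q)$.
\end{proof}

\section{Proof of Theorem \ref{thm:main}}\label{sec:proof}

By Lemma \ref{lem:mono} it is enough to prove Theorem \ref{thm:blc}. We show that each of the two factors in Proposition \ref{prop:var} is at most $e^{h(X)-1}$.

\subsection{A truncated geometric mean}
For $s>0$ define
\[
    G(s)=\exp\left(\mE\log\min(A,s)\right).
\]
By \eqref{eq:entropy} we have $0<G(s)\leq e^{h(X)-1}$.

\begin{lem}\label{lem:G}
For every $s>0$ we have $G(s)\geq s\,\mP(A>s)$.
\end{lem}

\begin{proof}
Let $v=\mP(A\leq s)$. The cases $v=0$ and $v=1$ are trivial. Otherwise, since $a$ is continuous and non-decreasing, there is a largest $x\in J$ with $a(x)=s$. Then $F(x)=v$ and $b(x)=s(1-v)/v$. For $y\leq x$ in $J$ we have $b(y)\geq b(x)$, and so
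\[
    a(y)=b(y)\,\frac{F(y)}{1-F(y)}\geq s\,\frac{1-v}{v}\,\frac{F(y)}{1-F(y)}.
\]
As $F(X)$ is uniform and $\int_0^v\log\frac{u}{1-u}\dd u=v\log v+(1-v)\log(1-v)$, we get
\[
    \log\frac{G(s)}{s}=\mE\left[\mathbf 1_{\{X\leq x\}}\log\frac{A}{s}\right]
    \geq v\log\frac{1-v}{v}+\int_0^v\log\frac{u}{1-u}\dd u=\log(1-v).\qedhere
\]
\end{proof}

\subsection{The inequality}
By Tonelli's theorem, $\log G(s)-\log G(r)=\int_r^s\mP(A>t)\frac{\mathrm{d}t}{t}$ for $0<r<s$. Thus $G$ is locally absolutely continuous, and by Lemma \ref{lem:G}, for almost every $s$,
\[
    G'(s)=\frac{G(s)}{s}\,\mP(A>s)\geq\mP(A>s)^2.
\]
Integrating, we obtain
\begin{equation}\label{eq:factor}
    \int_0^\infty\mP(A>s)^2\dd s\leq\sup_{s>0}G(s)\leq e^{h(X)-1}.
\end{equation}
Replacing $X$ by $-X$ preserves bi-log-concavity and entropy and exchanges $A$ with $B$, so \eqref{eq:factor} also holds for $B$. Proposition \ref{prop:var} now gives $\var(X)\leq e^{2h(X)-2}$, which is the desired inequality.

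\subsection{Equality cases}
Suppose that neither $a$ nor $b$ is constant. Then $p,q\in(0,1)$ in \eqref{eq:pq} for all $(s,t)$ in some open rectangle. There \eqref{eq:pq} is strict, and hence $\var(X)<e^{2h(X)-2}$. So in the case of equality we may assume, after a reflection, that $b$ is constant. Then $\log(1-F)$ is affine on $J$, which means that $X$ is a translated and rescaled exponential variable. Conversely, the standard exponential variable has $h(X)=\var(X)=1$, and $h(X)-\frac12\log\var(X)$ is invariant under invertible affine maps. This completes the proof. \qed

\medskip

To see the link with \eqref{eq:gini}, note that
\[
    \int_0^\infty\mP(A>s)^2\dd s=\mE\min(A,A')=2\int F(1-F)=\mE|X-X'|,
\]
and likewise for $B$. Thus Proposition \ref{prop:var} and \eqref{eq:factor} give the two halves of \eqref{eq:gini}.

\end{document}
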